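# Codensity lifting without the codensity monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsumata, Sato and Uustalu lift a monad $T$ along a fibration by pulling back a codensity monad. We give a simpler proof that their construction is a lifting of $T$, under their hypotheses and for their unit and multiplication. The Kan extension in the construction is a terminal object. This implies that, in a suitable comma category, maps into the lifted functor correspond bijectively to maps in the base. The unit, the multiplication and all three laws then come directly from $T$. The same argument proves the pointwise version of the theorem and shows that the two versions give isomorphic monads whenever both are defined.

## 1. Introduction

### Previous proofs

The codensity lifting is due to Katsumata and Sato [KS15]. We follow the journal version, written with Uustalu [KSU18]. Given a fibration $p:\mathbb E\to\mathbb B$, a monad $T$ on $\mathbb B$ and a suitable functor $S:\mathbb A\to\mathbb E$, they obtain an endofunctor $L$ of $\mathbb E$ by pulling back $C=\mathrm{Ran}_S S$. Their main theorem [KSU18, Theorem 3.5] says that $L$ is a monad above $T$. The proof has three stages.

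1. Equip $C$ with its codensity monad structure, citing [ML98, Exercise X.7.3].
2. Prove by two calculations with mates that a unit triangle and a multiplication pentagon relating $T$ to $C$ commute.
3. Deduce each monad law for $L$ from the corresponding laws for $C$ and $T$ by a further calculation.

To my knowledge this is the simplest existing proof of the full theorem. Later treatments [SKDH18, Kom21, KWRK24] lift functors along fibrations whose fibres are complete lattices. Such fibrations are faithful, so equations between lifted maps follow automatically from those in the base. This fails for general fibrations.

There is also a general result on pulling back a lifted monad along a monad morphism, used for the $\top\top$-lifting [Kat05; NA20, Lemma 30]. It does not apply as stated, because $C$ need not lie above any endofunctor of $\mathbb B$.

### What is new

We replace the three stages by one universal property of $L$. The proof uses no monad law for $C$ and no calculation with mates, and it does not treat the three laws for $L$ separately. It has one displayed calculation, equation (3), and occupies Section 3.

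Section 4 is not needed for the main theorem. It uses the same property to replace the long, separate proof of the pointwise lifting theorem [KSU18, Theorem 7.1], and to compare the two liftings.

The tools are classical. The description of a codensity monad as the terminal object of a monoidal comma category appears in [DM24, Proposition 1.1 and the following paragraph]; compare endomorphism objects in [Lur17, §4.7.1]. Our universal property is an instance of relative terminality, familiar from relative limits and Kan extensions [Lur09, §4.3]. The contribution is to recognise both codensity liftings as such objects and to prove the lifting theorems from that fact. No result from these sources is assumed.

## 2. The theorem

Juxtaposition denotes composition of functors and whiskering. Vertical and horizontal composition are written $\circ$ and $*$. A map $\alpha$ is *above* $\varphi$ if $p\alpha=\varphi$, and is *vertical* if it is above an identity. Functor categories are formed in a sufficiently large universe.

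Fix functors $p:\mathbb E\to\mathbb B$ and $S:\mathbb A\to\mathbb E$, a monad $(T,\eta,\mu)$ on $\mathbb B$, and a natural transformation $a:TpS\to pS$ satisfying the algebra laws

$$a\circ\eta pS=1_{pS},\qquad a\circ\mu pS=a\circ Ta. \tag{1}$$

A *lifting* of $T$ is a monad $(L,\dot\eta,\dot\mu)$ on $\mathbb E$ with $pL=Tp$, $p\dot\eta=\eta p$ and $p\dot\mu=\mu p$.

In [KSU18] the transformation $a$ comes from a *lifting parameter*. This means that $pS=KR$ for a functor $R:\mathbb A\to\mathbb B_T$, and $a=K\epsilon R$, where $J\dashv K$ is the Kleisli adjunction and $\epsilon$ is its counit. Each component of $a$ is then a component of $\mu$, so (1) holds by the monad laws of $T$. Allowing any $a$ satisfying (1) also covers the Eilenberg–Moore variant at the end of [KSU18, §3].

The construction makes two assumptions:

- $p$ is a fibration.
- *The codensity condition:* there is a right Kan extension $(C,\ c:CS\to S)$ of $S$ along $S$, and $(pC,pc)$ is a right Kan extension of $pS$ along $S$.

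Neither extension is assumed pointwise. Their universal properties define $u:\mathrm{Id}\to C$, $m:CC\to C$ and $\bar a:Tp\to pC$ by

$$c\circ uS=1_S,\qquad c\circ mS=c\circ Cc,\qquad pc\circ\bar aS=a.$$

Let $\sigma:L\to C$ be a cartesian lifting of $\bar a$ in the fibration $[\mathbb E,p]:[\mathbb E,\mathbb E]\to[\mathbb E,\mathbb B]$. Thus $pL=Tp$ and $p\sigma=\bar a$. Being cartesian means that if $\beta:F\to C$ and $\varphi:pF\to Tp$ satisfy $p\beta=\bar a\circ\varphi$, then exactly one $\alpha:F\to L$ above $\varphi$ satisfies $\sigma\circ\alpha=\beta$.

**Theorem 1** ([KSU18, Theorem 3.5]). *Under these assumptions there are unique transformations $\dot\eta:\mathrm{Id}\to L$ above $\eta p$ and $\dot\mu:LL\to L$ above $\mu p$ such that*

$$\sigma\circ\dot\eta=u,\qquad \sigma\circ\dot\mu=m\circ(\sigma*\sigma). \tag{2}$$

*The triple $(L,\dot\eta,\dot\mu)$ is a lifting of $T$.*

Equations (2) are the defining equations in [KSU18], so this triple is exactly their $(T^{\top\top},\eta^{\top\top},\mu^{\top\top})$.

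## 3. The proof

Define two categories.

- An object of $\mathcal M$ is a pair $(F:\mathbb E\to\mathbb E,\ s:FS\to S)$.
- An object of $\mathcal N$ is a pair $(F:\mathbb E\to\mathbb B,\ s:FS\to pS)$.

In both, a morphism $(F,s)\to(F',s')$ is a natural transformation $\alpha:F\to F'$ with $s'\circ\alpha S=s$. Applying $p$ gives a functor $P:\mathcal M\to\mathcal N$.

Objects of $\mathcal M$ have the associative product $(F,s)(G,t)=(FG,\ s\circ Ft)$, with unit $\mathbf I=(\mathrm{Id},1_S)$. If $\alpha:(F,s)\to(F',s')$ and $\beta:(G,t)\to(G',t')$ are morphisms, then $\alpha*\beta$ is a morphism between the products, by naturality of $\alpha$:

$$s'\circ F't'\circ(\alpha*\beta)S\;=\;s'\circ F't\circ\alpha GS\;=\;s'\circ\alpha S\circ Ft\;=\;s\circ Ft. \tag{3}$$

Call an object $\mathbf L=(L,\ell)$ of $\mathcal M$ **universal** if $P\mathbf L=(Tp,a)$ and

$$P:\mathcal M(\mathbf F,\mathbf L)\longrightarrow\mathcal N(P\mathbf F,P\mathbf L)$$

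is a bijection for every object $\mathbf F$ of $\mathcal M$.

**Lemma 2.** *Let $p$ be any functor and let $\mathbf L$ be universal. There are unique morphisms $\dot\eta:\mathbf I\to\mathbf L$ and $\dot\mu:\mathbf{LL}\to\mathbf L$ of $\mathcal M$ above $\eta p$ and $\mu p$. They make $L$ a lifting of $T$.*

*Proof.* We have $P\mathbf I=(p,1_{pS})$ and $P(\mathbf{LL})=(TTp,\ a\circ Ta)$. So (1) says that $\eta p:P\mathbf I\to P\mathbf L$ and $\mu p:P(\mathbf{LL})\to P\mathbf L$ are morphisms of $\mathcal N$. Let $\dot\eta$ and $\dot\mu$ be their unique preimages.

By (3), each monad law for $(L,\dot\eta,\dot\mu)$ is an equation between parallel morphisms of $\mathcal M$ into $\mathbf L$. Since $pL=Tp$, the functor $P$ sends $L\dot\eta,\ \dot\eta L,\ L\dot\mu,\ \dot\mu L$ to $T\eta p,\ \eta Tp,\ T\mu p,\ \mu Tp$. It therefore sends each law to the same law for $T$, whiskered by $p$. As $P$ is injective on morphisms with a given domain and codomain $\mathbf L$, the laws hold. ∎

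*Proof of Theorem 1.* By the definition of a right Kan extension, the codensity condition says that $\mathbf C=(C,c)$ is terminal in $\mathcal M$ and that $P\mathbf C$ is terminal in $\mathcal N$. Write $!_{\mathbf F}$ for the unique morphism $\mathbf F\to\mathbf C$.

Put $\mathbf L=(L,\ c\circ\sigma S)$. Then $P\mathbf L=(Tp,a)$, and $\sigma$ is a morphism $\mathbf L\to\mathbf C$. For an object $\mathbf F=(F,s)$ and a natural transformation $\alpha:F\to L$,

$$\alpha\text{ is a morphism }\mathbf F\to\mathbf L\quad\Longleftrightarrow\quad\sigma\circ\alpha=\;!_{\mathbf F}, \tag{4}$$

because both sides say that $c\circ\sigma S\circ\alpha S=s$.

Let $\varphi:P\mathbf F\to P\mathbf L$ be any morphism of $\mathcal N$. Since $P\mathbf C$ is terminal, $P\sigma\circ\varphi=P(!_{\mathbf F})$. Since $\sigma$ is cartesian, exactly one $\alpha$ above $\varphi$ satisfies $\sigma\circ\alpha=\;!_{\mathbf F}$. By (4), $\mathbf L$ is universal.

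Finally, $u:\mathbf I\to\mathbf C$ and $m\circ(\sigma*\sigma):\mathbf{LL}\to\mathbf{CC}\to\mathbf C$ are morphisms of $\mathcal M$, so they equal $!_{\mathbf I}$ and $!_{\mathbf{LL}}$. By (4), equations (2) say precisely that $\dot\eta$ and $\dot\mu$ are morphisms of $\mathcal M$. The theorem now follows from Lemma 2. ∎

**Remarks.** Taking $\mathbb B=1$ and $\sigma=1_C$ shows that $(C,u,m)$ is a monad. So the fact that the original proof cites at the outset is a special case here. Equations (2) then say that $\sigma$ is a monad morphism, which is [KSU18, Corollary 3.6]. Applying Theorem 1 to opposite categories gives the density lifting of comonads along cofibrations [KSU18, §5].

The two proofs compare as follows.

| Obligation | In [KSU18] | Here |
|---|---|---|
| Three monad laws for $C$ | cited | not used |
| Unit triangle | chain of five equalities | automatic, as $P\mathbf C$ is terminal |
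| Multiplication pentagon | chain of six equalities | automatic, as $P\mathbf C$ is terminal |
| Three monad laws for $L$ | one calculated, two left to the reader | inherited together from $T$ |
| Horizontal composition in $\mathcal M$ | not used | equation (3) |

## 4. The pointwise lifting

Lemma 2 does not mention $C$, so it also applies to the second construction of [KSU18], where $C$ need not exist.

Let $p$ be a fibration with fibred limits of shape $X\downarrow S$ for every $X\in\mathbb E$. This means that the fibres have these limits and reindexing preserves them. It covers both the small and the large case of [KSU18, Theorem 7.1].

We abbreviate an object $(A,\ k:X\to SA)$ of $X\downarrow S$ to $k$. The maps $\hat k=a_A\circ Tpk:TpX\to pSA$ form a cone, so the inverse images $\hat k^*(SA)$ form a diagram in the fibre over $TpX$. In this section $LX$ denotes its limit. Composing the projections with the cartesian maps gives a cone $k^\dagger:LX\to SA$ above $\hat k$. It has the following property.

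> $(\ast)$ Given $f:pZ\to TpX$ and a cone $z_k:Z\to SA$ above $\hat k\circ f$, exactly one $z:Z\to LX$ above $f$ satisfies $k^\dagger\circ z=z_k$ for all $k$.

Indeed, such cones correspond to vertical cones from $Z$ to the diagram $f^*\hat k^*(SA)$. The limit of that diagram is $f^*LX$, and vertical maps $Z\to f^*LX$ correspond to maps $Z\to LX$ above $f$.

Written in components, [KSU18, §7] defines a unit $e_X:X\to LX$ above $\eta_{pX}$ and, for $g:X\to LY$, an extension $g^\sharp:LX\to LY$ above $\mu_{pY}\circ Tpg$, by

$$k^\dagger\circ e_X=k\quad(k\in X\downarrow S),\qquad k^\dagger\circ g^\sharp=(k^\dagger\circ g)^\dagger\quad(k\in Y\downarrow S). \tag{5}$$

By $(\ast)$, these conditions determine the maps uniquely.

**Theorem 3** ([KSU18, Theorem 7.1]). *The data $(L,e,(-)^\sharp)$ are the Kleisli triple of a lifting of $T$.*

*Proof.* For $g:X\to Y$, use $(\ast)$ to define $Lg$ above $Tpg$ by $k^\dagger\circ Lg=(k\circ g)^\dagger$. Uniqueness makes $L$ a functor with $pL=Tp$. Put $\ell_A=(1_{SA})^\dagger$, so that $k^\dagger=\ell_A\circ Lk$. Then $\ell_A$ is above $a_A$. It is natural in $A$, since $Sh\circ\ell_A=(Sh)^\dagger=\ell_{A'}\circ LSh$ for $h:A\to A'$.

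We show that $(L,\ell)$ is universal. Let $\varphi:P(F,s)\to(Tp,a)$ be a morphism of $\mathcal N$. By naturality, any preimage $\alpha$ must satisfy

$$k^\dagger\circ\alpha_X=s_A\circ Fk\qquad(k\in X\downarrow S). \tag{6}$$

The right sides form a cone above $a_A\circ\varphi_{SA}\circ pFk=\hat k\circ\varphi_X$. So $(\ast)$ gives exactly one $\alpha_X$ above $\varphi_X$ satisfying (6). For $g:X\to Y$, the maps $Lg\circ\alpha_X$ and $\alpha_Y\circ Fg$ have the same image under $p$, and the same composite $s_A\circ F(k\circ g)$ with each $k^\dagger$. Hence $\alpha$ is natural. Taking $k=1_{SA}$ in (6) gives $\ell\circ\alpha S=s$, which proves universality.

Lemma 2 now gives a lifting $(L,\dot\eta,\dot\mu)$. Since $\dot\eta$ and $\dot\mu$ are natural and are morphisms of $\mathcal M$,

$$k^\dagger\circ\dot\eta_X=\ell_A\circ\dot\eta_{SA}\circ k=k,$$

$$k^\dagger\circ\dot\mu_Y\circ Lg=\ell_A\circ L\ell_A\circ LLk\circ Lg=(k^\dagger\circ g)^\dagger\qquad(g:X\to LY).$$

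Its Kleisli triple is therefore the one defined by (5). ∎

Universality also characterises the resulting monad.

**Proposition 4.** *Let $(L,\ell)$ be universal. Let $(L',\eta',\mu')$ be any lifting of $T$, and let $\ell':L'S\to S$ be a natural transformation above $a$ with $\ell'\circ\eta'S=1_S$ and $\ell'\circ\mu'S=\ell'\circ L'\ell'$. Then exactly one vertical $\theta:L'\to L$ satisfies $\ell\circ\theta S=\ell'$, and it is a monad morphism.*

*In particular, whenever the constructions of Theorems 1 and 3 are both defined, they give vertically isomorphic monads.*

*Proof.* The required $\theta$ is the unique preimage under $P$ of the identity of $(Tp,a)$. The hypotheses on $\ell'$ say that $\eta'$ and $\mu'$ are morphisms of $\mathcal M$. So $\theta\circ\eta'=\dot\eta$ and $\theta\circ\mu'=\dot\mu\circ(\theta*\theta)$ are equations between parallel morphisms of $\mathcal M$ into $(L,\ell)$. They hold after applying $P$, and hence they hold.

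If $(L',\ell')$ is also universal, uniqueness makes the comparison maps in the two directions mutually inverse. Both constructions were shown above to be universal. ∎

The earlier comparison [KSU18, Theorem 7.2] gives an isomorphism on each object, and assumes that both $C$ and $pC$ are pointwise Kan extensions. Proposition 4 gives an isomorphism of monads and does not use that assumption.
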